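\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\Sp}{\mathfrak{sp}}
\newcommand{\So}{\mathfrak{so}}
\newcommand{\mono}{\mathrm{mono}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
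\DeclareMathOperator{\SO}{SO}
\renewcommand{\arraystretch}{1.25}

\begin{document}
\title{Differential Galois groups of\\ $G$-connections with isoclinic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamgarpour and Sage determined the differential Galois group of a $G$-connection with connected monodromy and a singularity of slope $r/h$, where $h$ is the Coxeter number of the simple group $G$. We remove the hypothesis on the monodromy. The groups which then appear are governed by generalised foldings of the affine Dynkin diagram. We also treat isoclinic singularities of arbitrary slope $r/m$. For every $m$, with no condition on the monodromy, we list the identity components of the primitive groups that occur. For every elliptic $m$, we classify all the connected groups that occur, a problem posed by Kamgarpour and Sage. Every entry in our lists is realised for every $r$ prime to $m$.
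\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $G$ be a simple complex algebraic group with Lie algebra $\fg$, Weyl group $W$ and Coxeter number $h$. Let $\nabla$ be a $G$-connection on $X-S$, where $X$ is a smooth projective complex curve and $S$ is finite. Its differential Galois group $G_\nabla\subseteq G$ contains the Zariski closure $G_\nabla^{\mono}$ of the monodromy. Although $G_\nabla$ is a global invariant, Katz \cite{Ka87} discovered that for $G=\SL_n$ one highly ramified singularity almost determines it. Kamgarpour and Sage extended this to all $G$. Slopes will always be written in lowest terms.

\begin{thm}[\cite{KS}]\label{t:KS}
Suppose that $\nabla$ has a singularity of slope $r/h$ and that $G_\nabla^{\mono}$ is connected. Then $G_\nabla=G$, or the inclusion $G_\nabla\subset G$ is one of
\[C_n\subset A_{2n-1},\quad B_{n-1}\subset D_n,\quad F_4\subset E_6,\quad G_2\subset B_3,\quad G_2\subset D_4.\]
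\end{thm}

They distinguish these cases by the action of outer automorphisms on $\nabla$. They also ask for the classification when $h$ is replaced by an \emph{elliptic number} $m$, that is, the order of a regular element of $W$ with no nonzero fixed vector. Our aim is to relax both hypotheses of Theorem \ref{t:KS}.

Following \cite{JY}, an irregular singularity is \emph{isoclinic} if the leading coefficient of its Levelt--Turrittin form is regular semisimple. We call it \emph{elliptic} if, in addition, the denominator of its slope is an elliptic number. A singularity of slope $r/h$ is always elliptic. Remark \ref{r:isoclinic} explains why the condition on the leading coefficient is needed in general.

\subsection{Admissible subgroups}
Put $\zeta_m=e^{2\pi i/m}$.

\begin{defe}\label{d:adm}
A closed subgroup $K\subseteq G$ is \emph{$m$-admissible} if there are $\theta\in K$ and $x\in\fk$ such that $x$ is regular semisimple in $\fg$ and $\theta\cdot x=\zeta_mx$. It is \emph{primitive} if it normalises no proper closed connected subgroup of maximal rank in $G$.
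\end{defe}

For $G=\SL_n$, the group $G_\nabla$ is primitive exactly when $\nabla$ is irreducible and is not induced from a finite cover.

\begin{thm}\label{t:crit}
Fix $s\in X$ and coprime positive integers $r,m$. A closed subgroup $K\subseteq G$ is the differential Galois group of a $G$-connection on an open subset of $X$ with an isoclinic singularity of slope $r/m$ at $s$ if and only if $K$ is $m$-admissible. The connection can be chosen with $G_\nabla^{\mono}=K$.
\end{thm}

The problem is therefore to classify admissible subgroups. A connected subgroup $H$ \emph{has a regular torus} if the centraliser in $G$ of a maximal torus of $H$ is a torus. We call $H$ \emph{basic} if, moreover, $H$ is reductive and $Z(H)\subseteq Z(G)$. The identity component of an admissible group has a regular torus. In the elliptic case it is reductive, and so it is described by the following result.

\begin{thm}\label{t:structure}
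A connected reductive subgroup $H\subseteq G$ has a regular torus if and only if it lies in a connected reductive subgroup $M$ of maximal rank such that
\begin{enumerate}
\item the image of $H$ in each simple factor of $M/Z(M)$ is basic;
\item no root of $G$ outside $M$ is trivial on $Z(H)$.
\end{enumerate}
In that case $M=C_G(Z(H))^\circ$. The proper basic subgroups of a simple group are the groups listed for $m=1$ in Theorem \ref{t:prim} below.
\end{thm}

Thus $H$ is obtained by choosing basic subgroups in the factors of $M$, identifying some of their simple factors diagonally, and adjoining a subtorus of $Z(M)$, subject only to (2).

\subsection{Main results}
The first result removes the hypothesis on monodromy from Theorem \ref{t:KS}.

\begin{thm}\label{t:Cox}
Let $\nabla$ be any $G$-connection with a singularity of slope $r/h$. Then $G_\nabla^\circ$ is reductive. Either $G_\nabla$ normalises a maximal torus of $G$, or the derived algebra of $\mathrm{Lie}(G_\nabla)$ is $\fg$ or appears in Table \ref{ta:Cox}. Every entry occurs for every $r$ prime to $h$.
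\end{thm}

\begin{table}[ht]
\begin{tabular}{|l|l|}\hline
$\fg$ & derived algebra\\\hline
$\Sl_n$ & $\Sl_d^{n/d}$ ($d\ge2$);\quad $\Sp_d^{n/d}$, $\So_d^{n/d}$ ($d\ge4$ even);\quad $\Sl_d^{n/2d}$ ($d\ge3$ odd)\\\hline
$\Sp_{2n}$ & $\Sp_d^{2n/d}$ ($d$ even);\quad $\Sl_d^{n/d}$ ($d\ge3$ odd)\\\hline
$\So_{2n+1}$, $n\ge3$ & $\So_d^{2n/d}$ ($d\ge4$ even);\quad $\Sl_d^{n/d}$ ($d\ge3$ odd);\quad $\fg_2$ ($n=3$)\\\hline
$\So_{2n}$, $n\ge4$ & $\So_{2n-1}$ and its entries;\quad $\Sl_n$ ($n$ even);\quad $\So_n^2$ ($n$ odd);\quad $\fg_2^2$ ($n=7$)\\\hline
$G_2$ & $A_2$\\\hline
$F_4$ & $D_4$\\\hline
$E_6$ & $F_4$, $D_4$\\\hline
$E_7$ & $E_6$, $A_2^3$\\\hline
$E_8$ & none\\\hline
\end{tabular}
\vspace{0.6em}
\caption{Slope $r/h$ and arbitrary monodromy. Exponents count direct summands and must be integers.}\label{ta:Cox}
\end{table}

Proposition \ref{p:fold} gives the embeddings and the groups themselves, in a form independent of the type.

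To treat other slopes we need the triples $(\fh,U,e)$ in Tables \ref{ta:I} and \ref{ta:II}. Here $\fh$ is simple, $U$ is an irreducible module taken up to automorphisms of $\fh$, and $e\geq1$. We write $p(e)$ for the least prime factor of $e$, with $p(1)=\infty$.

\begin{table}[ht]
\begin{tabular}{|l|l|l|}\hline
$\fh$ & $U$ & $e$\\\hline
$A_{n-1}$ & $\Sym^j\C^n$, $j\ge1$ & $e\mid n$ or $e\mid n-1$, with $p(e)>j$; or $e=n$ prime\\\hline
$A_{n-1}$ & $\Lambda^j\C^n$, $2\le j\le n/2$ & $e\mid n$ or $e\mid n-1$, with $p(e)>j$; or twice such a number if $n=2j$\\\hline
$B_n,C_n,D_n$ & standard & $e\mid 2n$\\\hline
$B_n$ & spin & a power of $2$ dividing $2n$\\\hline
$D_n$, $n\ge5$ & half-spin & a power of $2$ dividing $n$ or $2n-2$; or $e=n$ prime\\\hline
$C_3$ & $14$ (weight $\omega_3$) & $e\mid2$\\\hline
$G_2$; $E_6$; $E_7$ & $7$; $27$; $56$ & $e\mid6$;\quad $e\mid9$;\quad $e\mid14$, respectively\\\hline
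\end{tabular}
\vspace{0.6em}
\caption{Triples of type I.}\label{ta:I}
\end{table}

\begin{table}[ht]
\begin{tabular}{|l|l|}\hline
$(\fh,U)$ & $e$\\\hline
($D_n$, standard), $n\ge3$ & $e\mid 2n-2$, $e\nmid n$\\\hline
($B_p$, spin), ($D_{p+1}$, half-spin), $p\equiv3\bmod4$ prime & $e=p,\,2p$\\\hline
$(A_2,8)$, $(A_3,20)$ & $e\mid3$\\\hline
$(B_2,10)$, $(B_2,14)$ & $e\mid4$\\\hline
$(G_2,14)$, $(C_3,14)$ & $e\mid6$\\\hline
$(C_4,42)$ & $e\mid8$\\\hline
$(F_4,26)$ & $e\mid8$ or $e\mid12$\\\hline
\end{tabular}
\vspace{0.6em}
\caption{Triples of type II. All the modules are orthogonal.}\label{ta:II}
\end{table}

An \emph{$m$-tensor} is a module $\boxtimes_iU_i^{\boxtimes k_i}$ for $\bigoplus_i\fh_i^{k_i}$, where each $(\fh_i,U_i,e_i)$ is in Table \ref{ta:I}, $k_ie_i=m$, and every prime factor of $k_i$ divides $e_i$. The empty product is allowed. When $G$ is classical, $V$ denotes its standard module, and we take $\dim V\geq7$ in the orthogonal case.

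\begin{thm}\label{t:prim}
Let $\nabla$ have an isoclinic singularity of slope $r/m$. If $G_\nabla\neq G$ is primitive, then $H=G_\nabla^\circ$ is semisimple and one of the following holds.
\begin{enumerate}
\item $G$ is classical and $V$ is an $m$-tensor for $\fh$. If $\fg=\So_{2n}$, then $m\mid n$.
\item $\fg=\So_{2n}$ and $(\fh,V,m)$ is in Table \ref{ta:II}.
\item $\fg=\So_{2n}$, $V=V_1\perp V_2$ with $\dim V_i$ odd, and $\fh=\fh_1\oplus\fh_2$ with $\fh_i\subseteq\So(V_i)$. Either both $V_i$ are $m$-tensors, or $4\mid m$ and they are isomorphic $(m/2)$-tensors.
\item $G$ is exceptional and $(H,m)$ is in Table \ref{ta:exc}.
\end{enumerate}
Every such pair $(H,m)$ occurs for every $r$ prime to $m$.
\end{thm}

\begin{table}[ht]
\begin{tabular}{|l|l|l|}\hline
$G$ & $m=1,2$ & $m\ge3$ (values in brackets)\\\hline
$G_2$ & $A_1$ & none\\\hline
$F_4$ & $A_1$, $A_1\widehat G_2$ & none\\\hline
$E_6$ & $A_2$, $G_2$, $C_4$, $\widehat F_4$, $\widehat A_2\widehat G_2$ & $A_2$, $G_2$ $(3,6)$; $C_4$ $(4,8)$; $F_4$ $(3,4,6,8,12)$; $A_2G_2$ $(3)$\\\hline
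$E_7$ & $A_1$, $A_2$, $A_1A_1$, $A_1\widehat G_2$, $A_1\widehat F_4$, $\widehat G_2\widehat C_3$ & $A_2$, $G_2C_3$ $(3,6)$\\\hline
$E_8$ & $A_1$, $\widehat G_2\widehat F_4$ & $G_2F_4$ $(3,6)$\\\hline
\end{tabular}
\vspace{0.6em}
\caption{A lone $A_1$ is principal. With hats removed, the other entries are maximal connected subgroups. A hat allows any basic subgroup of that factor: $\widehat A_2\in\{A_2,A_1\}$, $\widehat G_2\in\{G_2,A_1\}$, $\widehat C_3\in\{C_3,A_1,A_1A_1\}$, $\widehat F_4\in\{F_4,A_1,A_1\widehat G_2\}$.}\label{ta:exc}
\end{table}

The third result answers the question of Kamgarpour and Sage. It does not assume primitivity.

\begin{thm}\label{t:conn}
Let $\nabla$ have an elliptic singularity of slope $r/m$. Suppose that the number of components of $G_\nabla^{\mono}$ is prime to $m$. Then $K=G_\nabla^\circ$ is semisimple, $m$ is elliptic for each simple factor of $K$, and the following hold.
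\begin{enumerate}
\item If $\fg=\Sl_n$, then $m=n$ and $\fk$ is $\Sl_n$ or $\Sp_n$.
\item If $\fg=\Sp(V)$ or $\So(V)$, then $V$ is an orthogonal sum of irreducible $\fk$-modules. Each summand is a (possibly empty) tensor product of modules from Table \ref{ta:I} for distinct simple factors, or a single module from Table \ref{ta:II}, always with $e=m$. Call a summand \emph{singular} if it has odd dimension or comes from Table \ref{ta:II}. The nonsingular summands have distinct central characters. There is at most one singular summand, or else there are two, both of odd dimension, and no simple factor acts nontrivially on both.
\item If $G$ is exceptional and $m\ge3$, then $K=G$ or $K$ is in Table \ref{ta:conn}.
\item If $G$ is exceptional and $m=2$, then $K$ is one of the groups of Theorem \ref{t:structure}.
\end{enumerate}
Conversely, every connected $K$ with these properties occurs, with $G_\nabla^{\mono}=G_\nabla=K$, for every $r$ prime to $m$.
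\end{thm}

\begin{table}[ht]
\begin{tabular}[t]{|l|l|l|l|}\hline
$G$&$m$&$M$&$K$\\\hline
$G_2$&$3$&$A_2$&$A_2$\\\hline
$F_4$&$3$&$A_2^2$&$A_2^2$, $A_2$\\
&$4$&$D_4$&$D_4$\\
&$4,8$&$B_4$&$B_4$\\\hline
$E_6$&$3$&$A_2^3$&$A_2^3$, $A_2^2$, $A_2$\\
&$3$&$E_6$&$F_4$, $G_2$, $A_2G_2$, $A_2$\\
&$6$&$E_6$&$F_4$, $G_2$\\
&$12$&$E_6$&$F_4$\\\hline
$E_7$&$6$&$E_7$&$G_2C_3$\\\hline
\end{tabular}\quad
\begin{tabular}[t]{|l|l|l|l|}\hline
$G$&$m$&$M$&$K$\\\hline
$E_8$&$3,6$&$E_8$&$G_2F_4$\\
&$3$&$E_6A_2$&$E_6A_2$, $F_4A_2$, $G_2A_2^2$,\\
&&&$G_2A_2$, $A_2^2$, $A_2$\\
&$3$&$A_2^4$&$A_2^4$, $A_2^3$, $A_2^2$\\
&$4$&$D_4^2$&$D_4^2$, $D_4$\\
&$4$&$D_8$&$D_8$, $B_4$, $B_2^2$\\
&$5$&$A_4^2$&$A_4^2$, $A_4$\\
&$8$&$D_8$&$D_8$, $B_4$\\\hline
\end{tabular}
\vspace{0.6em}
\caption{Here $G$ is adjoint, and $K$ is a subgroup of $M$ of the given type which satisfies Theorem \ref{t:structure}(1) and contains $Z(M)$. Such a subgroup exists for every entry.}\label{ta:conn}
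\end{table}

For example, if $G=E_8$, $m\geq10$ and the monodromy is connected, then $G_\nabla=E_8$.

\subsection{Applications to Frenkel--Gross connections}
In \cite{KS}, the differential Galois group of a generalised Frenkel--Gross connection is computed when the residue is torsion-free. In \S\ref{s:app} we compute it for every residue.

\subsection{Relation to earlier work}
For $\SL_n$, the first row of Table \ref{ta:Cox} and the cases $m=n,n-1$ of Theorem \ref{t:prim} are essentially due to Katz \cite{Ka87}, \cite[Theorem 2.8.1]{Ka90}. Using the local Galois group to force reductivity is the method of \cite{FG,KS}. Xu and Yi \cite{XY} use isoclinic local monodromy in the $p$-adic setting. The construction in Theorem \ref{t:crit} adapts that of Tretkoff and Tretkoff \cite{TT}.

Testerman and Zalesski \cite{TZ} determined the \emph{maximal} connected subgroups with a regular torus. We use their list of modules, which extends those of Seitz \cite{Se} and Howe \cite{Ho}. Theorem \ref{t:structure} follows Dynkin's division into regular subalgebras and $S$-subalgebras \cite{Dy}. Folding an affine diagram by a group of symmetries is classical \cite{OT}, but some of the foldings in \S\ref{s:Cox} do not come from symmetries.

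\subsection{Future directions}
Our tables list embeddings and do not count conjugacy classes. For $m<h$, the groups which are both disconnected and imprimitive are characterised by Theorem \ref{t:crit}, and their reductive identity components are covered by Theorem \ref{t:structure}, but we do not tabulate them. They include the preimage in $N_G(T)$ of every subgroup of $W$ containing a regular element of order $m$. Finally, our realisations use auxiliary regular singularities. It would be interesting to know which groups occur on $\mathbb{G}_m$ for a given slope.

\subsection{Structure of the paper}
Section \ref{s:prelim} contains preliminaries and establishes Tables \ref{ta:I} and \ref{ta:II}. Theorem \ref{t:structure} is proved in \S\ref{s:torus}. Admissible subgroups are classified in \S\ref{s:adm} and, for $m=h$, in \S\ref{s:Cox}. We pass to connections in \S\ref{s:proof} and give the application in \S\ref{s:app}.

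\section{Group-theoretic preliminaries}\label{s:prelim}

\subsection{Notation}\label{ss:not}
Admissibility and primitivity depend only on the image of a subgroup in the adjoint group, so we change the isogeny class of $G$ when convenient. We write $\mu_e$ for the group of $e$th roots of unity. A vector in a subspace of a Cartan subalgebra is \emph{generic} if every rational linear form which vanishes on it vanishes on the subspace.

We use three standard facts about irreducible modules of a connected reductive group. Such a module has a zero weight if and only if the centre acts trivially. In that case, its weights include the short roots of every simple factor which acts nontrivially. Two irreducible modules with the same central character share a weight.

\subsection{Regular elements}\label{ss:reg}
The facts in this subsection are in \cite{Sp}; see also \cite{RLYG}. The elements of $W$ with a regular $\zeta_m$-eigenvector have order $m$ and form at most one conjugacy class. If they exist, $m$ is a \emph{regular number}.

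In type $A_{n-1}$, the coordinates of such an eigenvector form a union of $\mu_m$-orbits and at most one zero, so $m\mid n$ or $m\mid n-1$. In types $B_n$ and $C_n$, we have $m\mid2n$, and the coordinates together with their negatives form a union of $\mu_m$-orbits. The same description holds in type $D_n$ when $m\mid n$. For the other regular numbers of $D_n$, we have $m\mid2n-2$ and one coordinate is zero. The regular numbers of $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ are the divisors of an element of $\{6\}$, $\{8,12\}$, $\{8,9,12\}$, $\{14,18\}$, $\{20,24,30\}$, respectively.

The elliptic numbers are as follows: $n$ for $A_{n-1}$; the even divisors of $2n$ for $B_n$ and $C_n$; the even divisors of $n$ and the $m$ with $(2n-2)/m$ odd for $D_n$; $3,6,9,12$ for $E_6$; $2,6,14,18$ for $E_7$; and all regular $m>1$ for $G_2$, $F_4$, $E_8$.

Call an automorphism of a root system \emph{pure} if its minimal polynomial is irreducible over $\Q$. An eigenspace of a pure element lies in no rational hyperplane, since its Galois conjugates span. Regular elements are pure in types $G_2$, $F_4$, $E_8$; in $E_6$ for $m\mid9$; in $B_n$ and $C_n$ when $m$ is a power of $2$; and in $D_n$ when $m$ is a power of $2$ dividing $n$. So are the elliptic regular elements of prime order.

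\begin{lem}\label{l:first}
Let $K$, $x$, $\theta$ be as in Definition \ref{d:adm}, and let $T=C_G(x)$. Then $K^\circ$ has a regular torus, and $\theta$ normalises $T$ and induces a regular element $w\in W$ of order $m$. If $m$ is elliptic, then $K^\circ$ is reductive and $C_G(K)$ lies in the finite group $T^w$, of order $\det(1-w)$.
\end{lem}

\begin{proof}
The element $x$ is tangent to a maximal torus of $K$, whose centraliser must be $T$. The assertions about $\theta$ and $C_G(K)$ are clear. Let $m$ be elliptic. A parabolic subgroup $P\supseteq K$ contains $T$, and $w$ lies in the Weyl group of its Levi factor. As $w$ fixes no nonzero vector, $P=G$. By \cite{BT}, the unipotent radical of $K$ is trivial.
\end{proof}

\subsection{Spectra of eigenvectors}
Let $\fh$ be simple and let $U$ be a nontrivial irreducible module. Let $v$ be an automorphism of the root system which preserves the weights of $U$, and let $y$ be a generic $\zeta_e$-eigenvector of $v$. We say that $(\fh,U,e)$ has \emph{type I} if, for some $v$, the spectrum of $y$ on $U$ is simple. It has \emph{type II} if $U$ is orthogonal and, for some $v$ induced by $\SO(U)$, the only repeated eigenvalue of $y$ is $0$, with multiplicity two.

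\begin{prop}\label{p:tables}
The triples of types I and II are those in Tables \ref{ta:I} and \ref{ta:II}. They can be realised with $v$ in the Weyl group, except for type I triples with $U$ the standard module of $D_n$ and $e\nmid n$, or with $U=\Lambda^{n/2}\C^n$, $n\geq4$, and $e$ even.
\end{prop}

\begin{proof}
In both cases $y$ is regular, the nonzero weights of $U$ have multiplicity one, and the zero weight has multiplicity at most two. By \cite[Theorem 1.2]{TZ}, either $U$ is a module of Table \ref{ta:I} and all its weights have multiplicity one, or $U$ is one of the last eight modules of Table \ref{ta:II} and its zero weight has multiplicity two. In the first case, type II requires that only one pair of weights agree on $y$, and that they be opposite. The case $e=1$ is clear, and standard modules follow from \S\ref{ss:reg}.

\emph{Symmetric and exterior powers.} First let $v\in S_n$ and $p=p(e)$. The nonzero coordinates of $y$ are $a_i\zeta_e^l$, and we may take the $a_i$ linearly independent over $\Q(\zeta_e)$. Suppose $j<p$. If two multisets of at most $j$ elements of $\mu_e$ have equal sums, then applying the Galois automorphisms $\zeta_e\mapsto\zeta_e^l$ for $l\le j$ shows that their first $j$ power sums agree. By Newton's identities they are equal. Hence the spectrum is simple. If $e=n$ is prime, the only rational relation among the coordinates is that their sum is zero, so the spectrum is simple for all $j$.

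In all other cases $p\le j$, and each $\mu_p$-orbit of coordinates has sum zero. For $\Sym^j$, compare one orbit with a second orbit, or with $p$ copies of the zero coordinate. For $\Lambda^j$, we have $p\le n/2$, so there are two orbits to compare. Adding the same $j-p$ further coordinates to both gives two weights which agree on $y$. For $\Lambda^j$ these are opposite only if $p=j=n/2$. The module is then orthogonal only for $j=2$, when it is the standard module of $D_3$. An outer $v$ is possible only for $\Lambda^{n/2}$. Then $-v\in S_n$, and the above applies with the eigenvalue $-\zeta_e$. This gives the doubled values.

\emph{Spin modules.} The weights take the values $\frac12\sum\pm y_i$. If $e$ is a power of $2$, the nonzero $y_i$ are linearly independent over $\Q$ and the spectrum is simple. Otherwise let $p$ be an odd prime dividing $e$. After sign changes, the nonzero $y_i$ split into $\mu_p$-orbits, each with sum zero. In type $B_n$, if there are at least two orbits, then reversing the signs on one of them gives a coincidence between weights which are not opposite. If there is one orbit, then $n=p$ and the only coincidence is between $\pm\frac12(1,\dots,1)$. The module is orthogonal exactly when $p\equiv3\bmod 4$.

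In type $D_n$ with a zero coordinate, the spectrum is that of the spin module of $B_{n-1}$. Suppose there is no zero coordinate, so $e\mid n$. If there is one orbit, then $e=n=p$ and the two coinciding weights lie in different half-spin modules. If there are two, then both half-spin modules are symplectic and have $0$ as a repeated eigenvalue. If there are more, reversing the signs on two orbits gives a coincidence between weights which are not opposite, in each half-spin module.

\emph{The other modules of Table \ref{ta:I}.} For $G_2$, and for $E_6$ with $e\mid9$, use purity. For $E_6$ with $e$ even, $y$ is conjugate into $F_4$ and has a kernel of dimension at least three. The modules of $C_3$ and $E_7$ are symplectic, so a simple spectrum forces $e\mid\dim U$. This leaves $e\mid2$ and $e\mid14$. For $E_7$ and $e=7$, take $y=\mathrm{diag}(1,\zeta_7,\dots,\zeta_7^6,0)\in\Sl_8$. Its eigenvalues on $\Lambda^2\C^8\oplus(\Lambda^2\C^8)^*$ are the distinct numbers $\pm\zeta_7^i$ and $\pm(\zeta_7^i+\zeta_7^l)$. Since $-1\in W$, the same $y$ serves for $e=14$.

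\emph{The last eight modules.} For $B_2$, $G_2$, $C_4$ and $F_4$, use purity. For $A_2$ and $A_3=D_3$, the standard outer involution acts on $U$ with a five-dimensional $(-1)$-eigenspace. So it is not induced by $\SO(U)$, and $v$ is inner. If $e$ is even, then $y$ has a zero coordinate, which produces a repeated nonzero eigenvalue. For $A_2$ and $e=3$, use purity. For $D_3$ with $e=3$ and $C_3$ with $e=3,6$, take $y=(1,\zeta_3,\zeta_3^2)$. The numbers $\pm y_i\pm y_l$ with $i<l$ fill out $\mu_6\cup\sqrt{-3}\,\mu_6$, and the $\pm2y_i$ fill out $2\mu_6$, so all are distinct. For $C_3$ with $e=2$, use purity.
\end{proof}

\begin{lem}\label{l:tensor}
Let $V$ be a faithful irreducible module for a semisimple Lie algebra $\fh$. Let $g\in\GL(V)$ normalise $\fh$ and a Cartan subalgebra $\fs$, and let $x$ be a generic $\zeta_m$-eigenvector of $g$ in $\fs$.
\begin{enumerate}
\item If $x$ has simple spectrum, then $V$ is an $m$-tensor. Every $m$-tensor admits such a pair $(g,x)$.
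\item Suppose that $V$ is orthogonal, $\dim V>4$, $g\in\SO(V)$, and $\fh$ is not simple. If $x$ is regular in $\So(V)$, then it has simple spectrum.
\end{enumerate}
\end{lem}

\begin{proof}
Under either hypothesis, $g^m$ lies in the torus centralising $x$, so it fixes $\fs$ and preserves every simple ideal. Consider a $g$-orbit of simple ideals, of length $k$, and put $e=m/k$. Let $y$ be the component of $x$ in the first ideal. Let $\Sigma$ be its spectrum on the corresponding tensor factor $U$. Then $y$ is a generic $\zeta_e$-eigenvector of $g^k$, and $\Sigma$ is $\mu_e$-stable. The other components of $x$ along the orbit are $\zeta_m^{-l}g^l\cdot y$. So the spectrum of $x$ on $U^{\boxtimes k}$ is
\[\Sigma+\zeta_m^{-1}\Sigma+\dots+\zeta_m^{1-k}\Sigma.\]

Suppose a prime $p$ divides $k$ but not $e$. Then $\mu_p$ embeds in $\mu_m/\mu_e$. On a suitable product of $p$ of the factors the spectrum is $\sum_{\eta\in\mu_p}\eta\Sigma$, which contains $0$ at least $\dim U$ times.

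Suppose there is no such prime and $\Sigma$ is simple. Then $[\Q(\zeta_m):\Q(\zeta_e)]=k$. Specialise $y$ so that $\Sigma$ remains simple and lies in $\Q(\zeta_e)$. The displayed sums are then distinct. The components of $x$ in different orbits can be scaled independently, so $x$ has simple spectrum if these conditions hold for all orbits. For an $m$-tensor, an automorphism cycling the factors in this way preserves the class of $V$, and hence is induced by some $g$. This proves (1).

For (2), a repeated eigenvalue on a proper tensor factor of $V$ would give a repeated nonzero eigenvalue on $V$. So the conditions above can fail only if $V=U^{\boxtimes p}$ and $\dim U\le\dim\ker x\le2$. Orthogonality then forces $p=2$ and $\dim V=4$.
\end{proof}

\section{Subgroups with a regular torus}\label{s:torus}

\subsection{Reduction to basic subgroups}\label{ss:red}
Let $H\subseteq M\subseteq G$ be connected, with $H$ reductive and $M$ of maximal rank. Applying \S\ref{ss:not} to $\fg/\fm$ gives
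\begin{equation}\label{eq:zero}
H\text{ has a regular torus in }G\iff H\text{ has a regular torus in }M\text{ and }(\fg/\fm)^{Z(H)}=0.
\end{equation}
Suppose $H$ has a regular torus, and take $M=C_G(Z(H))^\circ$. This is reductive of maximal rank and satisfies (2) of Theorem \ref{t:structure}. A surjection of connected reductive groups maps centre onto centre and maximal tori onto maximal tori, so (1) holds too. Conversely, (1) implies that $Z(H)\subseteq Z(M)$ and that $H$ has a regular torus in $M$. Then (2) and \eqref{eq:zero} show that $H$ has a regular torus in $G$ and that $M=C_G(Z(H))^\circ$.

\begin{lem}\label{l:prim}
An admissible subgroup $K$ is primitive if and only if $K^\circ$ is basic. In particular, a connected overgroup of a basic subgroup is basic.
\end{lem}

\begin{proof}
If $K$ is primitive, it lies in no proper parabolic subgroup, so $K^\circ$ is reductive by \cite{BT}. It normalises $C_G(Z(K^\circ))^\circ$, which must therefore be $G$. Conversely, suppose $K^\circ$ is basic and $K$ normalises a connected subgroup $M$ of maximal rank. Then $K^\circ\subseteq N_G(M)^\circ=M$, and \eqref{eq:zero} gives $M=G$.
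\end{proof}

\subsection{Classical groups}\label{ss:class}
A torus is regular exactly when its weights on $V$ have multiplicity one, except that in type $D$ the zero weight may have multiplicity two. If $H$ is basic, all irreducible summands of $V$ have the same central character, and so they share a weight. Hence either $V$ is irreducible, or $G$ has type $D$ and $V=V_1\oplus V_2$, where each $V_i$ is irreducible with a one-dimensional zero weight space. In the second case, no simple factor acts nontrivially on both $V_i$, for otherwise they would share a short root. So the $V_i$ are nondegenerate of odd dimension, and $\fh=\fh_1\oplus\fh_2$. Conversely, a semisimple subgroup with a regular torus acting in one of these two ways is basic. With Proposition \ref{p:tables} and Lemma \ref{l:tensor}, this gives the classical cases of Theorem \ref{t:prim} for $m=1$.

\subsection{Exceptional groups}\label{ss:exc}
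Let $G$ be adjoint and let $H\neq G$ be basic. A subgroup of rank one is basic exactly when $\fg$ is a sum of $\rank G$ irreducible modules of odd dimension, that is, when it is principal. So suppose $\rank H\geq2$. By Lemma \ref{l:prim}, $H$ lies in a maximal connected subgroup $Q$ which is basic and not of maximal rank. The maximal connected subgroups of rank at least two that are not of maximal rank are as follows \cite{Dy}, \cite[Table 10.1]{LS}. Each is followed by the module $\fg/\mathfrak q$.
\begin{align*}
F_4:\ &A_1G_2\ (5\otimes7).\\
E_6:\ &A_2\ (35+35^*),\quad G_2\ (64),\quad C_4\ (42),\quad F_4\ (26),\quad A_2G_2\ (8\otimes7).\\
E_7:\ &A_2\ (125),\quad A_1A_1\ (3\otimes5+5\otimes3+3\otimes9+5\otimes7+7\otimes5),\\
&A_1G_2\ (3\otimes27+5\otimes7),\quad A_1F_4\ (3\otimes26),\quad G_2C_3\ (7\otimes14).\\
E_8:\ &G_2F_4\ (7\otimes26),\quad B_2\ (84+154),\quad A_1A_2\ (7\otimes8+3\otimes27+5\otimes(10+10^*)).
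\end{align*}
For the last two, the zero weight space of $\fg$ has dimension $12$ and $10$, so they are excluded. For all the others it has dimension $\rank G$, so they are basic (compare \cite{TZ}).

The group $H$ is basic in $Q$. If $\rank Q=2$, this forces $H=Q$. If $Q=C_4$, then by \S\ref{ss:class} the only other candidate is $A_1^3$, acting on $2\otimes2\otimes2$. On its torus we have $\epsilon_1-\epsilon_2-\epsilon_3+\epsilon_4=0$, for a suitable numbering of the weights $\pm\epsilon_i$ of $\C^8$. This is a weight of the module $42$, so $A_1^3$ is not basic in $E_6$.

There remain $F_4\subset E_6$ and the products $Q_1Q_2$ of rank at least three. Here every weight of a simple factor of $Q$ on $\fg$ is a multiple of a root of that factor. So every product of basic subgroups of the factors is basic in $G$.

It remains to exclude diagonal subgroups. Let $H_i$ be the projection of $H$ to $Q_i$, and suppose $H\ne H_1H_2$. Then $H$ identifies a simple factor $L_1$ of $H_1$ with a simple factor $L_2$ of $H_2$. Some irreducible summand of $\fg$ is nontrivial for both $L_1$ and $L_2$. Indeed, otherwise $\fg=\fg^{L_1L_2}\oplus\fp_1\oplus\fp_2$, where $\fp_i=[\fl_i,\fg]$, and $[\fp_1,\fp_2]=0$. The subalgebra generated by $\fp_1$ would be a nonzero ideal centralised by $\fp_2$, which is absurd. Since $H_1H_2$ has trivial centre, such a summand has a weight $(\beta,-\beta)$ with $\beta$ a short root. This weight is nonzero for $H_1H_2$ and zero for $H$, so $H$ has no regular torus. We have obtained the middle column of Table \ref{ta:exc}, and Theorem \ref{t:structure} is proved.\qed

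\section{Admissible subgroups}\label{s:adm}

\subsection{Primitive subgroups}

\begin{prop}\label{p:prim}
The identity components of the proper primitive $m$-admissible subgroups are the groups listed in Theorem \ref{t:prim}.
\end{prop}

\begin{proof}
By Lemma \ref{l:prim}, we must decide for which basic $H$ there is $\theta\in N_G(H)$ with a $G$-regular $\zeta_m$-eigenvector $x\in\fh$. We take $x$ generic in the eigenspace of $\theta$ on the Cartan subalgebra of $\fh$ containing it.

Let $G$ be classical and $V$ irreducible. If $x$ has simple spectrum, then $V$ is an $m$-tensor by Lemma \ref{l:tensor}(1). Conversely, the element $g$ of that lemma preserves any $\fh$-invariant form up to a scalar. After rescaling it lies in $\SL(V)$, $\mathrm{Sp}(V)$ or $\mathrm{O}(V)$, and in type $B$ we can adjust its sign. In type $D_n$ the Pfaffian of $x$ is nonzero, so $\det g=\zeta_m^n$. This gives case (1). If the spectrum of $x$ is not simple, then $G$ has type $D$, and $\fh$ is simple by Lemma \ref{l:tensor}(2). This is case (2).

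Now let $V=V_1\perp V_2$ as in \S\ref{ss:class}. Regularity of $x$ means that its spectra $\Sigma_1,\Sigma_2$ on $V_1,V_2$ are simple and meet only in $0$. If $\theta$ preserves the $V_i$, both are $m$-tensors. The converse follows by scaling the two components independently. If $\theta$ exchanges the $V_i$, then $m$ is even, $V_1$ is an $(m/2)$-tensor, and $\Sigma_2=\zeta_m^{-1}\Sigma_1$. As $\Sigma_1$ is stable under $-1$ and $\zeta_m^2$, we must have $4\mid m$. Conversely, if $4\mid m$, then $\zeta_m\notin\Q(\zeta_m^2)$, and we may choose $\Sigma_1\subset\Q(\zeta_m^2)$. In both situations, multiplying by $-1$ on $V_1$ corrects the determinant. This is case (3).

Let $G$ be exceptional. The maximal subgroups $A_2$ of $E_6$ and $E_7$ have normaliser $A_2.2$, while $A_2G_2\subset E_6$ is self-normalising; see \cite[Theorem 1]{LS} and the correction in \cite[Table 2.2]{LST}. So $N_G(H)$ induces $-1$ on a Cartan subalgebra of $\fh$, unless $H=A_2\widehat G_2$. That group contains the basic subgroup $A_1\widehat G_2$. Hence every basic $H$ occurs for $m=2$.

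Let $m\ge3$. Then $\theta$ cannot stabilise a factor $A_1$. When $H$ has several such factors, their Dynkin indices are
\[(8,28),\ (15,24),\ (7,56),\ (3,156),\ (3,8),\ (3,8,28),\ (28,35),\ (28,156),\ \text{or}\ (8,28,28).\]
In each case some index occurs only once, and that factor is $\theta$-stable. So $H$ has no factor $A_1$, which leaves the groups in the last column of Table \ref{ta:exc}. The number $m$ must be regular for each factor $G_2$, $C_4$ or $F_4$. It must divide $6$ for $A_2.2$, and must equal $3$ for $A_2G_2$. These are the listed values. Conversely, for each of them the relevant automorphism is pure, except for $G_2C_3$. There we use instead that every weight on $\fg$ is a pair of multiples of roots, and scale the two components of $x$ independently.
\end{proof}

\subsection{Connected subgroups}

\begin{prop}\label{p:conn}
Let $m$ be elliptic for $G$. The connected $m$-admissible subgroups are the groups described in Theorem \ref{t:conn}.
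\end{prop}

Let $K$ be connected and $m$-admissible. By Lemma \ref{l:first}, it is reductive with finite centre, hence semisimple. In the Weyl group of each simple factor, $\theta$ induces an element with a regular $\zeta_m$-eigenvector and no fixed vector. So $m$ is elliptic for each factor. Conversely, let $K$ be semisimple with this property. Let $\fc=\bigoplus\fc_i$ be the sum of the corresponding eigenspaces, which is unique up to conjugacy. Then
\begin{equation}\label{eq:c}
K\text{ is $m$-admissible}\iff\text{no root of $G$ vanishes on }\fc.
\end{equation}
For $m=2$, the space $\fc$ is a Cartan subalgebra of $\fk$, and (4) follows. Part (1) is proved at the end of \S\ref{s:Cox}.

\subsubsection{Symplectic and orthogonal groups}
Here $m$ is even. By a \emph{restricted weight} we mean the restriction of a weight to $\fc$. Condition \eqref{eq:c} says that the nonzero restricted weights of $V$ have multiplicity one, and that zero has multiplicity at most two in the orthogonal case and at most one in the symplectic case.

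Suppose this holds. As $\theta^{m/2}$ acts on $\fc$ by $-1$, a module and its dual have the same restricted weights. So every nontrivial irreducible summand of $V$ is self-dual and nondegenerate. The restricted weights of a tensor product are tuples of restricted weights of its factors. Therefore each summand is a product of modules of type I or a single module of type II. Conversely, the two exceptions in Proposition \ref{p:tables} do not arise when $e$ is elliptic for $\fh$. So the modules in the tables do behave on $\fc_i$ as their type indicates.

It remains to see when two summands share a restricted weight. Fix a simple factor and consider its self-dual modules of type I with $e=m$. Such a module has a zero restricted weight if and only if its dimension is odd, which happens if and only if its central character is trivial. Table \ref{ta:I} shows that either the regular element is pure, or there is at most one such module. In the pure case, restriction is injective on the weight lattice. It follows from \S\ref{ss:not} that two products of type I modules share a restricted weight exactly when their central characters agree. Two such products of odd dimension share only zero exactly when no factor acts nontrivially on both.

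A summand of type II for a factor $\fh$ shares no restricted weight with a nonsingular summand. Indeed, the latter has a tensor factor of even dimension, which has no zero restricted weight. This suffices if that tensor factor belongs to a simple factor other than $\fh$. If none does, then $\fh$ has an orthogonal type I module of even dimension as well as a type II module, for the same even elliptic number. The tables contain no such case.

Finally, each singular summand contributes one or two to the multiplicity of zero, and the others contribute nothing. This proves (2).

\subsubsection{Exceptional groups}
Let $G$ be adjoint, $m\ge3$, and $M=C_G(Z(K))^\circ$. Then $M$ is also connected and $m$-admissible. The image of $K$ in each simple factor of $M$ is basic and $m$-admissible. If $M=G$, the entries of Table \ref{ta:conn} are read off from Proposition \ref{p:prim} and its proof.

Suppose $M\ne G$. The semisimple subgroups of maximal rank without a factor $A_1$ are, by \cite{BdS},
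\begin{gather*}
A_2\subset G_2;\qquad B_4,\,D_4,\,A_2^2\subset F_4;\qquad A_2^3\subset E_6;\qquad A_7,\,A_5A_2\subset E_7;\\
A_8,\,D_8,\,A_4^2,\,D_4^2,\,A_2^4,\,E_6A_2,\,D_5A_3\subset E_8.
\end{gather*}
The number $m$ must be elliptic for $G$ and for every factor of $M$. This leaves the triples $(G,m,M)$ in Table \ref{ta:conn}, together with $(F_4,6,D_4)$ and $(E_8,6,D_4^2)$. In these last two cases $\det(1-w)=1$, while $Z(M)\ne1$, contradicting Lemma \ref{l:first}.

For the classical factors of $M$, parts (1) and (2) show that the image of $K$ is the whole factor, except in $D_8$. There it can also be $B_4$ acting by the spin module, or, for $m=4$, $B_2^2$ acting on $4\otimes4$. For the factor $E_6$ of $E_6A_2$, the image is $E_6$, $F_4$, $G_2$, $A_2G_2$ or $A_2$. The regular elements of order $m$ are pure for all the simple groups involved. So \eqref{eq:c} holds exactly when $K$ has a regular torus. In each case every nontrivial character of $Z(M)$ occurs in $\fg/\fm$. Hence condition (2) of Theorem \ref{t:structure} says that $K\supseteq Z(M)$. This excludes a single $A_2$ in $A_2^4$, as $Z(M)\simeq\mu_3^2$. All the other subdirect products have the types listed in the table.

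We check that each listed type occurs. For $M=A_2^2$, $A_2^3$, $E_6A_2$ or $A_4^2$, the centre $Z(M)$ has order $p=3$ or $5$ and is the centre of the last factor $\SL_p$. Direct products with that factor contain $Z(M)$. If $K$ involves it diagonally, twist by the outer automorphism on that factor if necessary. The centre of the diagonal $\SL_p$ maps to $Z(M)$ by $z\mapsto z^{a\pm b}$ with $b\not\equiv0\bmod p$, and at least one of these maps is nontrivial. For $M=A_2^4$, multiply the subgroups just found in $A_2^3\subset E_6$ by the factor $A_2$ of $E_6A_2$, and use \eqref{eq:zero}.

For $M=D_4^2$, we have $\fg/\fm=\bigoplus U\otimes U$, summed over the three eight-dimensional modules of $D_4$. A diagonal twisted by triality has no zero weight on this module. For $M=D_8$, the images of $B_4$ and $B_2^2$ in $\SO_{16}$ contain $-1$. A lift of $-1$ to the spin group acts by $-1$ on one half-spin module. After applying an outer automorphism of $D_8$ if necessary, this module is $\fg/\fm$, and then $K\supseteq Z(M)$. This proves (3).\qed

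\section{Foldings and the Coxeter case}\label{s:Cox}

\subsection{Foldings}
Let $m=h$. Let $\alpha_i$, $i\in I$, be the simple roots together with the lowest root. Let $c_i$ be the coprime positive integers with $\sum c_i\check\alpha_i=0$. By Kostant \cite{Ko}, a pair $(x,\theta)$ as in Definition \ref{d:adm} is unique up to conjugacy and scaling of $x$, and has the following form. In the $\Z/h$-grading defined by $\theta$, the space $\fg_0$ is a Cartan subalgebra and $\fg_{\pm1}=\bigoplus_i\fg_{\pm\alpha_i}$. Moreover $x=\sum e_i$ with $0\neq e_i\in\fg_{\alpha_i}$. Choose $f_i\in\fg_{-\alpha_i}$ with $[e_i,f_i]=\check\alpha_i$, and put $x'=\sum c_if_i$. The centraliser $\ft$ of $x$ has $\ft_0=0$, $\ft_1=\C x$ and $\ft_{-1}=\C x'$. For $B\subseteq I$, put
\[E_B=\sum_{i\in B}e_i,\qquad F_B=\sum_{i\in B}c_if_i,\qquad H_B=[E_B,F_B]=\sum_{i\in B}c_i\check\alpha_i.\]

\begin{defe}
A \emph{folding} is a partition $\pi$ of $I$ into at least two blocks such that, for all blocks $B,B'$, the number $\alpha_j(H_B)$ is the same for all $j\in B'$.
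\end{defe}

Write $\alpha_{B'}(H_B)$ for this number. Since $\sum H_B=0$ and the diagram is connected, $\alpha_B(H_B)>0$. After rescaling $F_B$ and $H_B$, we obtain $\Sl_2$-triples, and $[E_B,F_{B'}]=0$ for $B\neq B'$. By the representation theory of $\Sl_2$,
\[A_\pi=\bigl(2\alpha_{B'}(H_B)/\alpha_B(H_B)\bigr)_{B,B'}\]
is a generalised Cartan matrix and the Serre relations hold. It is indecomposable and has a positive null vector, so it is of affine type $Y_N^{(q)}$. Let $d(\pi)$ be $q$ times the sum of its marks. This is the Coxeter number of $Y_N$ if $q=1$. It equals $4l+2$, $4l-2$, $2l$, $18$, $12$ for $A_{2l}^{(2)}$, $A_{2l-1}^{(2)}$, $D_l^{(2)}$, $E_6^{(2)}$, $D_4^{(3)}$, respectively.

Let $\fl_\pi$ be the subalgebra generated by the $E_B$ and $F_B$. It is perfect, so it is the Lie algebra of a connected group $L_\pi$. Let $T_x$ be the smallest torus to which $x$ is tangent.

\begin{prop}\label{p:fold}
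The map $\pi\mapsto\fl_\pi$ is a bijection from the foldings with $d(\pi)\mid h$ to the $\theta$-stable semisimple subalgebras containing $x$. The algebra $\fl_\pi$ is a sum of $h/d(\pi)$ copies of $Y_N$. Up to conjugacy, the $h$-admissible subgroups are the closed subgroups $K$ with
\[T_x\langle\theta\rangle\subseteq K\subseteq N_G(T)\qquad\text{or}\qquad L_\pi\langle\theta\rangle\subseteq K\subseteq N_G(L_\pi)\]
for such a $\pi$. In the second case $[\fk,\fk]=\fl_\pi$.
\end{prop}

\begin{proof}
Let $K$ be closed with $\theta\in K$ and $x\in\fk$. By Lemma \ref{l:first}, $\fk$ is reductive. If it is abelian, then $K$ normalises $T=C_G(K^\circ)$. Otherwise, decompose $\fk$ into its centre and the sums of the $\theta$-orbits of simple ideals. Each component of $x$ lies in $\ft_1=\C x$, and the component in each orbit is nonzero since $x$ is regular. So there is a single orbit, and $x$ lies in $\fl=[\fk,\fk]$. The description of the groups will follow once we have the bijection.

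The Killing form of $\fl$ is $\theta$-invariant and nondegenerate on $\fl\cap\ft$, so $x'\in\fl$. From $\fl=(\fl\cap\ft)\oplus[x,\fl]$ we get $\dim\fl_1=\dim\fl_0+1$. Let $\pi$ be the partition of $I$ by the restrictions of the $\alpha_i$ to $\fl_0$. The $E_B$ are the $\fl_0$-weight components of $x$, and $\fl_1=\C x+[\fl_0,x]$. So they form a basis of $\fl_1$. Likewise the $F_B$ form a basis of $\fl_{-1}$. Hence $H_B\in\fl_0$. Since $\fl$ is semisimple, $\fl_0\ne0$, and so $\pi$ is a folding.

Write $\fl=\fh^k$ with $\fh$ simple. Then $\sigma=\theta^k|_\fh$ has order $d=h/k$, and projection identifies $\fl_j$ with the $\zeta_d^j$-eigenspace $\fh_j$ of $\sigma$. By \cite[\S\S8.5--8.6]{Kac}, the loop algebra $\bigoplus_{j\in\Z}\fh_ju^j$ is a derived affine algebra modulo its centre. The degrees of its Chevalley generators are the Kac coordinates of $\sigma$. Since $\fh_0$ is abelian, these are positive and there are $\dim\fh_0+1$ of them. Since $\dim\fh_1=\dim\fh_0+1$, they all equal $1$. Thus the generators are multiples of the $E_B$ and $F_B$. It follows that $\fl=\fl_\pi$, $\fh=Y_N$ and $d=d(\pi)$.

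Conversely, let $\pi$ be a folding with $d=d(\pi)$ dividing $h$. Let $\mathcal A=\bigoplus\fh_ju^j$ be the loop algebra of type $A_\pi$ in its principal grading. The Serre relations and $\sum H_B=0$ give a surjection $\mathcal A\to\fl_\pi$, under which $u\mapsto\zeta_hu$ corresponds to $\theta$. By the first paragraph applied to $L_\pi\langle\theta\rangle$, the algebra $\fl_\pi$ is semisimple and $\theta$ is transitive on its simple ideals. The simple quotients of $\mathcal A$ are the evaluations at the points of $\C^\times/\mu_d$ \cite[\S8.6]{Kac}. So $\fl_\pi\simeq\fh^{h/d}$, and its part of degree one has the dimension of $\fh_1$, which is the number of blocks. This part is therefore spanned by the $E_B$, and the folding attached to $\fl_\pi$ is $\pi$.
\end{proof}

\subsection{Classification of foldings}\label{ss:list}
Define the \emph{rate} from $j$ to $i\ne j$ to be $c_i|\alpha_j(\check\alpha_i)|$. A partition is a folding when nodes in the same block have the same total rate to each other block. Two consequences will be used. Every node has a neighbour outside its block. The distance to a given block is constant on each block.

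\subsubsection{Type $A_{n-1}$}
The diagram is a cycle. The blocks of the two neighbours of a node, taken as an unordered pair, depend only on the block of the node. So if $i$ and $j$ lie in one block, then by induction one of the maps $i+l\mapsto j\pm l$ preserves every block. Hence the foldings are the partitions into orbits of groups of symmetries of the cycle.

Let the rotations in the group be the multiples of $d$. If there are no reflections, we get $A_{d-1}^{(1)}$. For $d$ even, reflections fixing nodes give $C_{d/2}^{(1)}$. Reflections fixing edges give $D_{d/2}^{(2)}$ for $d\geq6$ and $A_1^{(1)}$ for $d=4$. For $d$ odd, reflections give $A_{d-1}^{(2)}$, and we need $2d\mid n$. This is the first row of Table \ref{ta:Cox}.

\subsubsection{Type $D_n$}
Let the leaves $a,a'$ be joined to node $2$, and the leaves $b,b'$ to node $n-2$. The rate to an adjacent leaf is $1$, and the rate to an adjacent inner node is $2$. For $n=4$, every partition of the leaves gives a folding, and the central node is alone in its block. The types are $D_4^{(1)}$, $B_3^{(1)}$, $D_3^{(2)}$, $G_2^{(1)}$ and $A_2^{(2)}$.

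Let $n\ge5$. Merging $a$ with $a'$ and $b$ with $b'$ gives, up to scaling the rates, the quotient of a cycle of length $2n-2$ by a reflection fixing edges. So the foldings which merge both pairs are known from type $A$. They give $\So_d^{(2n-2)/d}$ for $d\geq4$ even and $\Sl_d^{(n-1)/d}$ for $d\geq3$ odd.

Otherwise, we may assume that the blocks $A,A',C$ of $a,a',2$ are distinct. The rate from $2$ to $A$ is odd, so $C\subseteq\{2,n-2\}$. Every node of $A\cup A'$ has rate $2$ to $C$ and rate $0$ to the other blocks.

Suppose $3\in A$. Then the neighbours of $3$ other than $2$ lie in $A$. If $n=5$, the leaf $b$ has no neighbour outside its block, which is impossible. So $4\in A$, and then $5\in C$, which forces $n=7$. Comparing the rates from $2$ and $5$ shows that one of $b,b'$ lies in $A$ and the other in $A'$. This is a folding of type $G_2^{(1)}$, and it gives $\fg_2^2$. The case $3\in A'$ is symmetric.

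Suppose $3\notin A\cup A'$. If $C=\{2\}$, the distances to $C$ show that only $b$ and $b'$ can be merged. This gives $D_n^{(1)}$ or $B_{n-1}^{(1)}$. If $C=\{2,n-2\}$, comparing rates shows that $b,b'$ lie one each in $A,A'$, and inductively that $j$ and $n-j$ share a block. The distances to $C$ allow no further merging. The type is $A_{n-1}^{(2)}$ for $n$ even and $B_{(n-1)/2}^{(1)}$ for $n$ odd, giving $\Sl_n$ and $\So_n^2$.

\subsubsection{Type $E_6$}
The rates from the leaves and the centre are even, and those from a middle node are $1$ and $3$. Suppose a middle node shares a block with a leaf or the centre. Then its two neighbours lie in a single block. A leaf has total rate $2$ out of its block, so the other two middle nodes lie in the block of the centre. By the same parity argument, all their neighbours lie in that block too, which is impossible.

So the middle nodes form a union of blocks. The centre then has total rate $6$ out of its block, so it is alone. The folding therefore comes from a partition of the three arms, and has type $E_6^{(1)}$, $F_4^{(1)}$ or $D_4^{(3)}$.

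\subsubsection{Types $E_7$ and $E_8$}
Since $\rank\fl_\pi\le\rank G$, we have $d(\pi)/N\ge h/\rank G$. The ratio $d(\pi)/N$ equals $15/4$ for $E_8^{(1)}$ and $18/7$ for $E_7^{(1)}$. It equals $3$ for $G_2^{(1)}$, $F_4^{(1)}$, $A_2^{(2)}$, $D_4^{(3)}$ and $E_6^{(2)}$, and is at most $5/2$ otherwise. This settles $E_8$.

For $E_7$, the condition $d(\pi)\mid18$ leaves the proper candidates $E_6$, $A_2^3$ and $G_2^3$. The symmetry of the diagram gives $E_6^{(2)}$. Separating the nodes with $c_i=2$ from the others gives $A_2^{(2)}$. For each candidate, $\fl_\pi\cap\ft$ is the six-dimensional Lie algebra of $T_x$. As $\mathfrak e_7=78+27+27^*+1$ under $\mathfrak e_6$, the nonzero weights of $T_x$ on $\fg$ have multiplicity one. So the root spaces of $\fl_\pi$ are root spaces of $\fg$, and $\fl_\pi$ is simply laced. This excludes $G_2^3$.

\subsubsection{The remaining types}
The algebras of types $C_n$, $B_n$, $F_4$, $G_2$ have appeared as $\fl_\pi$ in $A_{2n-1}$, $D_{n+1}$, $E_6$, $D_4$, with the same Coxeter number. Their $\theta$-stable semisimple subalgebras containing $x$ correspond to the foldings coarser than $\pi$. This completes Table \ref{ta:Cox}.

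Finally, if $K$ is connected, then $\fk=\fl_\pi$ and $\theta$ acts by an inner automorphism. So $d(\pi)=h$ and $A_\pi$ is untwisted. This recovers the list in Theorem \ref{t:KS}, and proves part (1) of Proposition \ref{p:conn}.

\section{Proof of the main theorems}\label{s:proof}

\subsection{Proof of Theorem \ref{t:crit}}
Suppose $\nabla$ has an isoclinic singularity of slope $r/m$ with leading coefficient $x$. The group $G_\nabla$ contains the formal local Galois group, which is generated by the exponential torus and the formal monodromy $\gamma$ \cite[\S3.2]{SV}. Taking the coefficient of $t^{-r/m}$ is an additive function on the lattice of exponential factors. So $x$ is tangent to the exponential torus. Moreover $\gamma\cdot x=\zeta_m^{\pm r}x$. A power of $\gamma$ serves as $\theta$.

Conversely, let $K$, $x$, $\theta$ be as in Definition \ref{d:adm}. The closure of $\langle\theta\rangle$ is diagonalisable, and its identity component fixes $x$. So we may assume that $\theta$ has finite order $b$. Choose a power $\gamma$ of $\theta$ with $\gamma\cdot x=\zeta_m^rx$. On the $b$-fold cover of a punctured disc at $s$, the function $F(t)=\exp(xt^{-r/m})$ satisfies
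\[\gamma\, F(e^{2\pi i}t)=F(t)\,\gamma.\]
Hence the connection with fundamental solution $F$ descends through $\gamma$. We obtain a germ of a meromorphic $K$-connection with monodromy $\gamma$. As a $G$-connection it is isoclinic of slope $r/m$.

The group $K$ has a finitely generated dense subgroup \cite{TT}. So for large $S\ni s$ there is a homomorphism $\rho:\pi_1(X-S)\to K$ with dense image which sends the loop around $s$ to $\gamma$. For each representation of $K$, extend the associated flat bundle meromorphically to $X$. Use the germ above at $s$, and the regular singular extension at the other points of $S$. By GAGA, this gives a tensor functor from representations of $K$ to algebraic connections on $X-S$. The resulting $G$-connection satisfies $K=G_\nabla^{\mono}\subseteq G_\nabla\subseteq K$.\qed

\begin{rem}\label{r:isoclinic}
In \cite{KS}, ellipticity is defined by the slope alone. If a regular number $m$ divides exactly one fundamental degree, the two definitions agree, because the maximal $\zeta_m$-eigenspaces in $W$ are conjugate lines \cite[Theorem 3.4]{Sp}. In general, the slope alone does not even force reductivity. The construction above only needs $x$ to be semisimple and nonzero. So it realises the Siegel parabolic subgroup of $\mathrm{Sp}_4$ with slope $1/2$ and connected monodromy.
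\end{rem}

\subsection{Proof of Theorems \ref{t:Cox}, \ref{t:prim} and \ref{t:conn}}
A singularity of slope $r/h$ is isoclinic, by Remark \ref{r:isoclinic}. So Theorem \ref{t:Cox} follows from Theorem \ref{t:crit}, Proposition \ref{p:fold} and \S\ref{ss:list}. Theorem \ref{t:prim} follows from Theorem \ref{t:crit} and Proposition \ref{p:prim}.

For Theorem \ref{t:conn}, recall that the monodromy surjects onto $G_\nabla/G_\nabla^\circ$, since a connection with finite Galois group is regular singular \cite[\S1.2.5]{Ka87}. So $\theta^n\in G_\nabla^\circ$ for some $n$ prime to $m$, and $G_\nabla^\circ$ is $m$-admissible. Now apply Proposition \ref{p:conn}. The converse follows from that proposition and Theorem \ref{t:crit}.\qed

\section{Applications}\label{s:app}

Let $G$ be simply connected. A \emph{generalised Frenkel--Gross connection} is a $G$-connection on $\mathbb G_m$ with slope $1/h$ at $0$ and a regular singularity at $\infty$. Let $g$ be its monodromy, taken along the loop for which the formal monodromy multiplies the leading coefficient by $\zeta_h$. Such a connection is determined by its leading coefficient at $0$ and the conjugacy class of the semisimple part $g_s$. This is the rigidity theorem of Yi \cite{Yi} and Hohl--Jakob \cite{HJ}, in the form given in \cite[\S7.1]{KS}. Let $\mathcal L$ be the finite set consisting of $T_x$ and the groups $L_\pi$ with $d(\pi)\mid h$.

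\begin{cor}
Let $\nabla$ be a generalised Frenkel--Gross connection. Choose $L\in\mathcal L$ of least dimension such that $g_s$ is conjugate to an element of $L\theta$. Then $G_\nabla$ is conjugate to $L\langle\theta\rangle$.
\end{cor}

\begin{proof}
Every semisimple element of $L\theta$ is conjugate to $\theta\exp(2\pi iz)$ for some $z\in\fl_0$. The connection $d+(axt^{-1/h}-z)\,dt/t$ on a cyclic cover of $\mathbb G_m$ descends through $\theta$ to an $L\langle\theta\rangle$-connection. This is a generalised Frenkel--Gross connection, and the semisimple part of its monodromy is conjugate to $\theta\exp(\pm2\pi iz)$. By rigidity, it is isomorphic to $\nabla$ for suitable $a$ and $z$. So $G_\nabla$ is conjugate to a subgroup of $L\langle\theta\rangle$ which meets $L\theta$.

On the other hand, conjugate $K=G_\nabla$ so that it contains the formal monodromy $\theta$ and $x\in\fk$. By Proposition \ref{p:fold}, we have $K^\circ=ZL'$, where $L'\in\mathcal L$ and $Z$ is a central torus in $K^\circ$. The monodromy is the product of $\theta$ and unipotent Stokes matrices in $K$, so $g_s\in K^\circ\theta$. The map $1-\theta$ is surjective on $Z$, so $g_s$ is conjugate into $L'\theta$. Hence $\dim K\ge\dim L'\ge\dim L$, and the result follows.
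\end{proof}

\end{document}
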